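\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Large induced subgraphs of small degree]{On large induced subgraphs of small degree in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Huang, $2^{n-1}+1$ vertices of the hypercube $Q_n$ suffice to force an induced subgraph of maximum degree at least $\sqrt n$. He asked for the asymptotics of the number $g(n,k)$ of vertices needed to force other degrees $k$.

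First, we answer this question for sublinear $k$. We show that $g(n,k)=2^{n-1}+2^n(k/n)^{(1+o(1))n/k}$ whenever $\lceil\sqrt n\rceil<k=o(n)$. In other terms, the least maximum degree induced by a set of density $\frac12+\eps$ is asymptotic to the larger of $\sqrt n$ and $n\log\log(1/\eps)/\log(1/\eps)$, as $n\to\infty$ and $\eps\to0$.

Second, we show that the upper bound holds in all Cayley graphs of abelian groups. If such a graph is $d$-regular, then a set inducing maximum degree at most $d/t$ has density at most $\frac12+t^{-(1-o(1))t}$.

Finally, we prove that a Boolean function of sensitivity $s$ is approximated in mean square with error $\eps$ by a polynomial of degree $O(s\log(1/\eps)/\log\log(1/\eps))$. This improves a theorem of Gopalan, Servedio, Tal, and Wigderson, and together with Huang's theorem it gives the optimal degree up to a constant factor.
\end{abstract}

\maketitle

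\section{Introduction}

The even vertices of the hypercube $Q_n$ are independent, while Huang~\cite{Huang} proved that any larger set induces a vertex of degree at least $\sqrt n$. This settled the Sensitivity Conjecture and matches a construction of Chung, F\"uredi, Graham, and Seymour~\cite{CFGS}. Let $g(n,k)$ be the least number such that all induced subgraphs of $Q_n$ with that many vertices have maximum degree at least $k$. Thus, $g(n,k)=2^{n-1}+1$ for $1\le k\le\lceil\sqrt n\rceil$. The second of the problems closing~\cite{Huang} is to determine $g(n,k)$ asymptotically for other values of $k$.

Huang's first problem, on replacing $Q_n$ by other symmetric graphs, has received much attention. Alon and Zheng~\cite{AZ} extended his theorem to Cayley graphs of $\ZZ_2^n$, and Potechin and Tsang~\cite{PT} showed that more than half of a $d$-regular abelian Cayley graph induces degree at least $\sqrt{d/2}$. Garc\'ia-Marco and Knauer~\cite{GK} studied non-abelian groups. Larger vertex sets have been considered in Kneser graphs by Chau, Ellis, Friedgut, and Lifshitz~\cite{CEFL} and in powers of complete graphs by Popova~\cite{Popova}. For the second problem, however, the only upper bound we are aware of comes from counting edges: in a $d$-regular graph, a set inducing maximum degree at most $d/t$ has density at most $\frac12+\frac1{4t-2}$. In particular, for $k=o(n)$ one has $g(n,k)\sim2^{n-1}$, and the problem is to find the excess over $2^{n-1}$.

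For a graph $G=(V,E)$ let $\alpha_k(G)$ be the largest size of a set $K\subseteq V$ with $\Delta(G[K])\le k$, so that $g(n,k+1)=\alpha_k(Q_n)+1$. We borrow two further parameters from~\cite{GK}. The \emph{$k$-imbalance} $\iota_k(G)$ is the largest difference in size between the two classes of a partition of $V$ into sets inducing maximum degree at most $k$. The least maximum degree induced by a set of at least $\beta|V|$ vertices is $\Delta_\beta(G)$. Logarithms are natural.

\bigskip

In the first part of the paper we determine the excess on the logarithmic scale for all sublinear degrees. If $\lceil\sqrt n\rceil<k=o(n)$, then
\[
g(n,k)=2^{n-1}+2^n\,(k/n)^{(1+o(1))n/k}
\]
(Corollary~\ref{cor:g}). So, as $k$ passes from $\lceil\sqrt n\rceil$ to $\lceil\sqrt n\rceil+1$, the excess jumps from $1$ to $2^{n-O(\sqrt n\log n)}$. Read in the other direction, this is an asymptotic formula for the degree. If $n\to\infty$ and $\eps\to0^+$, then
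\[
\Delta_{\frac12+\eps}(Q_n)=(1+o(1))\max\left\{\sqrt n,\ n\,\frac{\log\log(1/\eps)}{\log(1/\eps)}\right\}
\]
(Corollary~\ref{cor:Delta}). The construction behind these formulas (Theorem~\ref{thm:construction}) adapts an example of Gopalan, Servedio, Tal, and Wigderson~\cite{GSTW}. Our main contribution is the matching bound, which holds in every abelian Cayley graph (Theorem~\ref{thm:abelian}).

Our first step resembles the way in which Garc\'ia-Marco and Knauer pass between a Cayley graph and cubes. They average a vertex set over the translates of a subcube and pull sets back along covering maps~\cite[Proposition~5.1 and Lemma~4.2]{GK}; for abelian groups these steps go back to~\cite{AZ,PT}. In those arguments it only matters that some cube has positive excess. We keep track of the size of the excess, and we average over random cubes whose dimension depends only on $t$. After discarding a few crowded vertices, the remaining excess is controlled by a cover subposet of a Boolean lattice, a kind of structure that~\cite{GK} uses for constructions. The constant $1$ in the exponent comes from a new bound on the norm of Huang's matrix on such a subposet (Lemma~\ref{lem:norm}).

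\bigskip

The second part concerns Boolean functions. It is proved in~\cite{GSTW} that a function of sensitivity $s$ has Fourier weight $e^{-\Omega(t)}$ above degree $ts$; see Lovett, Tal, and Zhang~\cite{LTZ} for the case where only moments of the sensitivity are bounded. Via the correspondence of Gotsman and Linial~\cite{GL}, this gives $\iota_k(Q_n)\le2^ne^{-\Omega(n/k)}$, but it does not bound $\alpha_k(Q_n)$. We apply our estimate to a Kronecker double cover and improve the tail to $t^{-\Omega(t)}$ (Theorem~\ref{thm:tail}). This closes the gap between the theorem of~\cite{GSTW} and their example, and gives the order of the degree needed to approximate functions of sensitivity $s$ for every error (Corollary~\ref{cor:approx}).

The last section lists what remains open. In particular, we do not determine the leading constant of $g(n,k)$ when $k/n$ is a fixed positive number.

\section{Hamming codes}

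We identify the vertices of $Q_n$ with the subsets of $[n]=\{1,\ldots,n\}$ and with the elements of $\ZZ_2^n$. A vertex is \emph{even} or \emph{odd} according to its cardinality. The construction of~\cite{CFGS}, as well as its extension to lattices in~\cite[Section~5]{GK}, takes the even vertices inside a set and the odd vertices outside it. We do the same with a set defined by Hamming codes. Up to adjusting it to all $n$ and $k$, this is the example of~\cite{GSTW} viewed through~\cite{GL}.

\begin{lemma}\label{lem:code}
Let $\ell,n'\le k$ be positive integers. There is a set $H$ of at least $2^{n'}/(8\ell)$ even vertices of $Q_{n'}$ such that no vertex has more than $k/\ell$ neighbors in $H$.
\end{lemma}
\begin{proof}
Let $p=\lfloor k/\ell\rfloor\ge k/(2\ell)$ and choose an integer $q$ with $2\ell\le2^q<4\ell$. Since $p2^q\ge k\ge n'$, there is a map $\lambda:[n']\to\ZZ_2^q$ taking each value at most $p$ times. Let $H$ consist of the even sets $X$ with $\sum_{j\in X}\lambda(j)=0$. This is the kernel of a homomorphism to $\ZZ_2^{q+1}$, so $|H|\ge2^{n'-q-1}$. If $X\triangle\{i\}\in H$, then $\lambda(i)=\sum_{j\in X}\lambda(j)$, which holds for at most $p$ values of $i$.
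\end{proof}

\begin{theorem}\label{thm:construction}
Let $k$ be an integer with $\sqrt n\le k\le n$ and let $\ell=\lceil n/k\rceil$. Then $\iota_k(Q_n)\ge2^{n+1}(8\ell)^{-\ell}$. As a consequence, $\alpha_k(Q_n)\ge2^{n-1}+2^n(8\ell)^{-\ell}$.
\end{theorem}
\begin{proof}
Note that $\ell\le k$. Partition $[n]$ into non-empty blocks $B_1,\ldots,B_\ell$ of size at most $k$, and let $H_j$ be the set given by Lemma~\ref{lem:code} in the cube on $B_j$. Put
\[
Z=\{X\subseteq[n]\mid X\cap B_j\notin H_j\text{ for all }j\}.
\]
A vertex of $Z$ has at most $\ell\cdot k/\ell=k$ neighbors outside $Z$. A vertex $X\notin Z$ satisfies $X\cap B_j\in H_j$ for some $j$, and can only enter $Z$ along a direction in $B_j$. Hence, it has at most $k$ neighbors in $Z$.

Let $K$ consist of the even vertices in $Z$ and the odd vertices outside $Z$. Two adjacent vertices lie both in $K$ or both outside $K$ if and only if exactly one of them is in $Z$. Thus, $K$ and its complement induce maximum degree at most $k$. Finally, the signs $(-1)^{|X|}$ sum to zero over the subsets of each block, so
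\begin{equation}\label{eq:signedsum}
|K|-2^{n-1}=\sum_{X\in Z}(-1)^{|X|}=\prod_{j=1}^{\ell}\bigl(-|H_j|\bigr).
\end{equation}
The absolute value of this product is at least $2^n(8\ell)^{-\ell}$.
\end{proof}

\section{Cover subposets of small up-degree}

Let $E$ be a finite non-empty linearly ordered set. For subsets of $E$ write $X'\prec X$ if $X$ arises from $X'$ by adding one element. For $i\in E$ let $\gamma_i$ be the matrix indexed by the subsets of $E$ whose non-zero entries are
\[
\gamma_i(X,X\triangle\{i\})=(-1)^{|\{j\in X\mid j<i\}|}.
\]
These matrices are symmetric and satisfy $\gamma_i^2=I$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. Hence, for $R\subseteq E$ the matrix $A_R=\sum_{i\in R}\gamma_i$ satisfies $A_R^2=|R|I$ and has operator norm $\sqrt{|R|}$. The matrix $A=A_E$ is Huang's signed adjacency matrix, in the form used in~\cite{GQ,Karasev}. It has trace zero, so its eigenspace for $\sqrt{|E|}$ has dimension $2^{|E|-1}$. For a family $\cF$ of subsets of $E$, denote by $A[\cF]$ the corresponding principal submatrix.

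If $\cF$ has up-degrees at most $L$ and down-degrees at most $D$, then weighting the two directions differently, as in Karasev~\cite{Karasev}, gives $\|A[\cF]\|\le2\sqrt{LD}$. The factor $2$ would cost a factor $4$ in the exponent of our main result. The next lemma removes it, provided that nearby members of $\cF$ use nearly the same downward directions.

\begin{lemma}\label{lem:norm}
Let $L,D,b>0$, let $h\ge2$ be an integer, and let $\cF$ be a family of subsets of $E$ with the following properties.
\begin{enumerate}
\item For every $X\in\cF$ at most $L$ sets $X'\in\cF$ satisfy $X\prec X'$.
\item For every $Y\in\cF$ there is $R_Y\subseteq E$ with $|R_Y|\le D$ such that, whenever $X\in\cF$, $X\subseteq Y$, and $|Y\setminus X|<h$, at most $b$ elements $i\in X\setminus R_Y$ satisfy $X\setminus\{i\}\in\cF$.
\end{enumerate}
Then $\|A[\cF]\|\le\frac{h}{h-1}\sqrt L\,(\sqrt D+2\sqrt b)$.
\end{lemma}
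\begin{proof}
We first assume that the sizes of the members of $\cF$ lie among $h$ consecutive integers, and prove the bound without the factor $\frac h{h-1}$. All sums below range over members of $\cF$.

Let $\nu_Y(X)$ be the number of chains $X=X_0\prec\cdots\prec X_j=Y$ in $\cF$, with $\nu_Y(Y)=1$. Splitting according to the first step gives
\begin{equation}\label{eq:chains}
\sum_{X:\,X'\prec X}\nu_Y(X)\le\nu_Y(X').
\end{equation}
Consider the random walk that moves from its current position $Y$ to each $Y'\in\cF$ with $Y\prec Y'$ with probability $1/L$, and stops with the remaining probability $p(Y)\ge0$. Started at $X$ it stops somewhere, so $\sum_Yp(Y)\nu_Y(X)L^{|X|-|Y|}=1$.

Let $v\in\mathbb R^{\cF}$ and put $v_Y(X)=L^{(|X|-|Y|)/2}v(X)$. Define
\[
n_Y=\sum_X\nu_Y(X)v_Y(X)^2,\qquad q_Y=2\sum_{X'\prec X}\nu_Y(X)A(X,X')v_Y(X)v_Y(X').
\]
The last identity yields $\sum_Yp(Y)n_Y=\|v\|^2$ and $\sum_Yp(Y)q_Y=L^{-1/2}\,v^{\mathsf T}A[\cF]v$. Thus, it suffices to show $|q_Y|\le(\sqrt D+2\sqrt b)\,n_Y$ for every $Y$. We split $q_Y$ into two parts, according to the element of $X\setminus X'$.

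\emph{Elements of $R_Y$.} For $j\ge1$ let $w_j$ agree with $v_Y$ on $\cF_j=\{X\in\cF\mid\nu_Y(X)\ge j\}$ and vanish on all other subsets of $E$. By~\eqref{eq:chains}, $X'\prec X$ implies $\nu_Y(X')\ge\nu_Y(X)$. So, $X$ and $X'$ both lie in $\cF_j$ for exactly $\nu_Y(X)$ values of $j$. Therefore, this part of $q_Y$ equals $\sum_jw_j^{\mathsf T}A_{R_Y}w_j$, and its absolute value is at most $\sqrt D\sum_j\|w_j\|^2=\sqrt D\,n_Y$.

\emph{Elements outside $R_Y$.} We use $2|v_Y(X)v_Y(X')|\le b^{-1/2}v_Y(X)^2+b^{1/2}v_Y(X')^2$. If $\nu_Y(X)>0$, then $X\subseteq Y$ and $|Y\setminus X|<h$, so at most $b$ sets $X'$ occur with $X$. Hence, the first summands contribute at most $\sqrt b\,n_Y$. By~\eqref{eq:chains}, the same holds for the second summands. This finishes the special case.

In general, for $c\in\ZZ_h$ obtain $M_c$ from $A[\cF]$ by replacing with zero the entries of all pairs $X'\prec X$ with $|X|\equiv c\pmod h$. Then $M_c$ is block diagonal, and each block comes from a subfamily of $\cF$ on $h$ consecutive sizes. Both hypotheses pass to subfamilies, so $\|M_c\|\le\sqrt L(\sqrt D+2\sqrt b)$. Since $\sum_cM_c=(h-1)A[\cF]$, the result follows.
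\end{proof}

\section{Random cubes}

Let $\Gamma$ be a finite abelian group and $C=-C$ a multiset of $d\ge1$ elements of $\Gamma$, whose copies of one element are regarded as distinct. We allow loops and parallel edges in $G=\Cay(\Gamma,C)$. The degree of $x$ in $G[K]$ is the number of $c\in C$ with $x+c\in K$.

Throughout this section $K\subseteq\Gamma$ satisfies $\Delta(G[K])\le\delta d$ for some $\delta>0$. We fix integers $h\ge2$ and $a,r\ge1$, and set
\[
m=h^2r,\qquad D=a+h^3.
\]
Choose $x\in\Gamma$ and $z=(z_1,\ldots,z_m)\in C^m$ uniformly and independently. Map $Q_m$ to $G$ by $\varphi(Y)=x+\sum_{i\in Y}z_i$, and let $U=\varphi^{-1}(K)$. Define the \emph{excess} of $K$ as
\[
\exc_m(K)=\EE\max\left\{0,\ \frac{|U|}{2^m}-\frac12\right\}.
\]
Each $\varphi(Y)$ is uniform in $\Gamma$, so averaging gives
\begin{equation}\label{eq:average}
\frac{|K|}{|\Gamma|}\le\frac12+\exc_m(K).
\end{equation}

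For $X\in U$ let $\dir(X)=\{i\in[m]\mid X\triangle\{i\}\in U\}$. Call a vertex $Y$ of $Q_m$ \emph{crowded} if there are $X_1,\ldots,X_{h^2}\in U$, not necessarily distinct and all at distance less than $h$ from $Y$, with $|\bigcup_j\dir(X_j)|>D$. Let $U^\circ$ be the set of vertices of $U$ that are not crowded. Finally, let $W$ be the space of vectors on $Q_m$ that vanish outside $U^\circ$ and satisfy $A_{[m]}v=\sqrt m\,v$, and let $\Pi$ be the orthogonal projection onto $W$. All these objects depend on $(x,z)$.

\begin{lemma}\label{lem:invariance}
The probability that $Y$ is crowded and the expectation of $\Pi(Y,Y)$ do not depend on $Y$.
\end{lemma}
\begin{proof}
It suffices to compare $Y$ with $Y\triangle\{i\}$. Replacing $x$ by $x+z_i$ and $z_i$ by $-z_i$ preserves the distribution of $(x,z)$. It replaces $U$, the set of crowded vertices, and $U^\circ$ by their images under $X\mapsto X\triangle\{i\}$. This gives the first claim.

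Let $M$ be the signed permutation matrix with entries $M(X,X\triangle\{i\})=(-1)^{|\{j\in X\mid j>i\}|}$. It commutes with every $\gamma_j$. Indeed, for $j\le i$ neither of the two matrices affects the sign of the other, while for $j>i$ each reverses the sign of the other. Hence, the above replacement turns $W$ into $MW$ and $\Pi$ into $M\Pi M^{\mathsf T}$, whose diagonal entry at $Y$ is $\Pi(Y\triangle\{i\},Y\triangle\{i\})$.
\end{proof}

\begin{lemma}\label{lem:crowded}
A given vertex is crowded with probability at most $(m+1)^{h^3}(eh^2m\delta/a)^a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:invariance} we may take the vertex $\emptyset$. There are at most $(m+1)^{h^3}$ choices of sets $X_1,\ldots,X_{h^2}$ of size less than $h$. Fix one and let $J=\bigcup_jX_j$, so that $|J|\le h^3$. Condition on $x$ and $(z_i)_{i\in J}$. This determines all $\varphi(X_j)$, and we may assume that they lie in $K$.

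An index $i\notin J$ belongs to $\bigcup_j\dir(X_j)$ if and only if $\varphi(X_j)+z_i\in K$ for some $j$. These events are independent, and each has probability at most $h^2\delta$. For the union to have more than $D$ elements, at least $a$ of them must occur. This has probability at most $\binom ma(h^2\delta)^a\le(eh^2m\delta/a)^a$.
\end{proof}

For the next two lemmas we fix $x$, so that only $z$ varies. Order $E=[m]\times C$ in such a way that $(i,c)<(i',c')$ whenever $i<i'$. For $Y\subseteq[m]$ put $Y_z=\{(i,z_i)\mid i\in Y\}$, and collect the uncrowded vertices of all the cubes in the single family
\[
\cF=\{Y_z\mid z\in C^m,\ Y\in U^\circ(x,z)\}.
\]
From now on $A$ stands for $A_E$, and
\[
\tau=\frac{h+2}{h-1}\sqrt{\delta Dm}.
\]

\begin{lemma}\label{lem:family}
We have $\|A[\cF]\|\le\tau\sqrt d$.
\end{lemma}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:norm} with $L=\delta dm$ and $b=D/h^2$, which gives exactly the stated bound. For $F\subseteq E$ write $\overline F=x+\sum_{(i,c)\in F}c$. Then $\overline{Y_z}=\varphi(Y)$, so $\overline F\in K$ for all $F\in\cF$.

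If $F\prec F\cup\{(i,c)\}$ are both in $\cF$, then $\overline F$ and $\overline F+c$ lie in $K$. Given $F$, this leaves at most $m\cdot\delta d$ pairs $(i,c)$, proving~(1).

For~(2), let $F\in\cF$ and fix $z$ and $Y\in U^\circ(x,z)$ with $F=Y_z$. Among the vertices of $U$ at distance less than $h$ from $Y$, choose $X_1,\ldots,X_{h^2}$ one after the other, each time maximizing the number of elements of $\dir(X_j)$ not seen before. Let $J=\bigcup_j\dir(X_j)$. Since $Y$ is not crowded, $|J|\le D$. The numbers of new elements do not increase, so the last one is at most $D/h^2$. By maximality, $|\dir(X)\setminus J|\le D/h^2$ for every $X\in U$ at distance less than $h$ from $Y$.

Put $R_F=J_z$. A member of $\cF$ that is contained in $F$ and misses fewer than $h$ of its elements has the form $X_z$, where $X\subseteq Y$ and $|Y\setminus X|<h$. Moreover, $X\in U$ because $\overline{X_z}\in K$. In the same way, if $i\in X$ and $X_z\setminus\{(i,z_i)\}\in\cF$, then $X\setminus\{i\}\in U$, i.e., $i\in\dir(X)$. At most $D/h^2$ such pairs $(i,z_i)$ lie outside $R_F$.
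\end{proof}

We now treat the eigenvectors of all the cubes as one vector, and show that it has little mass at $\emptyset$. The projections $\pi_i$ below are a variant of those defining the Efron--Stein decomposition~\cite{ES}.

\begin{lemma}\label{lem:diagonal}
We have $\EE_z\Pi(\emptyset,\emptyset)\le(e^{12/h}\delta D)^r$.
\end{lemma}
\begin{proof}
Consider the space of real functions of $(z,Y)$, for $z\in C^m$ and $Y\subseteq[m]$, with inner product $\langle\psi,\psi'\rangle=\EE_z\sum_Y\psi(z,Y)\psi'(z,Y)$. The matrices $\gamma_1,\ldots,\gamma_m$ of $Q_m$ act on the variable $Y$. Writing $[\,\cdot\,]$ for the indicator of a statement, define orthogonal projections by
\[
(\pi_i\psi)(z,Y)=[i\notin Y]\;\EE_{z_i}\psi(z,Y),\qquad(P\psi)(z,Y)=[Y_z\in\cF]\;\psi(z,Y).
\]
The $\pi_i$ commute with each other. They commute with $P$, since $Y_z$ does not depend on $z_i$ when $i\notin Y$. Moreover, $\pi_i$ commutes with $\gamma_j$ for $j\neq i$, and $\pi_i\gamma_i\pi_i=0$. The operator $N=\sum_i(I-\pi_i)$ has eigenvalues in $\{0,\ldots,m\}$, and its kernel is spanned by the unit vector $\omega(z,Y)=[Y=\emptyset]$.

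Put $T=\sum_i\gamma_i\pi_i$, $\rho_i=(I-\pi_i)\gamma_i(I-\pi_i)$, and $\rho=\sum_i\rho_i$. Then
\[
\sum_i\gamma_i=T+T^*+\rho.
\]
Since $\gamma_i$ maps the range of $\pi_i$ into its kernel, $T$ raises the eigenvalue of $N$ by one, and $T^*$ lowers it by one. The $\rho_i$ commute with all $\pi_j$, anticommute with each other, and satisfy $\rho_i^2\le I-\pi_i$. Hence,
\begin{equation}\label{eq:rho}
\rho N=N\rho\qquad\text{and}\qquad\rho^2=\sum_i\rho_i^2\le N.
\end{equation}

We claim that
\begin{equation}\label{eq:T}
\|P(T+T^*)P\|\le\tau.
\end{equation}
Fix an orthonormal basis of the functions on $C$, with respect to the uniform distribution, that contains the constant function $1$. Our space then has an orthonormal basis indexed by pairs $(F,\beta)$. Here $F\subseteq E$ has distinct first coordinates, $\beta$ assigns a basis function $\beta_i$ to each $i\in[m]$ that is not one of these coordinates, and the vector is
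\[
u_{F,\beta}(z,Y)=d^{|F|/2}\,[Y_z=F]\prod_{i\notin Y}\beta_i(z_i).
\]
The projection $P$ fixes $u_{F,\beta}$ if $F\in\cF$ and annihilates it otherwise. The operator $\gamma_i\pi_i$ annihilates $u_{F,\beta}$ unless $\beta_i$ is defined and equal to $1$. In that case, writing $1=\sum_c[z_i=c]$ gives
\[
\gamma_i\pi_i\,u_{F,\beta}=d^{-1/2}\sum_{c\in C}A\bigl(F,F\cup\{(i,c)\}\bigr)\,u_{F\cup\{(i,c)\},\beta'},
\]
where $\beta'$ is $\beta$ without $\beta_i$. The signs agree by the choice of the order on $E$. Thus, fixing the set $J$ of indices with non-constant $\beta_i$, together with these functions, splits the space into orthogonal subspaces invariant under $P$, $T$, and $T^*$. On each of them $P(T+T^*)P$ is, apart from zero rows and columns, $d^{-1/2}$ times the principal submatrix of $A[\cF]$ on the sets with no first coordinate in $J$. So, \eqref{eq:T} follows from Lemma~\ref{lem:family}.

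Now let $\psi(z,Y)=\Pi(Y,\emptyset)$, where $\Pi$ belongs to $(x,z)$. Since $\Pi$ is an orthogonal projection,
\[
\|\psi\|^2=\EE_z\Pi(\emptyset,\emptyset)=\langle\psi,\omega\rangle.
\]
Each $\psi(z,\cdot)$ lies in $W$. Therefore, $P\psi=\psi$ and $\sum_i\gamma_i\psi=\sqrt m\,\psi$, which gives
\[
\sqrt m\,\psi=P(T+T^*)P\psi+P\rho\psi.
\]
Let $\Lambda_j$ be the projection onto the sum of the eigenspaces of $N$ with eigenvalue at most $j$. It commutes with $P$ and $\rho$, and $\Lambda_j(T+T^*)=\Lambda_j(T+T^*)\Lambda_{j+1}$. Applying it to the last equation and using~\eqref{eq:rho} and~\eqref{eq:T}, we get
\[
\sqrt m\,\|\Lambda_j\psi\|\le\tau\|\Lambda_{j+1}\psi\|+\sqrt j\,\|\Lambda_j\psi\|.
\]
For $j<r$ this implies $\|\Lambda_j\psi\|\le\theta\|\Lambda_{j+1}\psi\|$, where $\theta=\tau/(\sqrt m-\sqrt r)$. Consequently, $\|\psi\|^2=\langle\psi,\omega\rangle\le\|\Lambda_0\psi\|\le\theta^r\|\psi\|$, and so $\|\psi\|^2\le\theta^{2r}$. Finally, $\sqrt r=\sqrt m/h$ yields
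\[
\theta^2=\left(1+\frac1{h-1}\right)^4\left(1+\frac2h\right)^2\delta D\le e^{12/h}\delta D.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:excess}
If $\Delta(G[K])\le\delta d$, then for all integers $h\ge2$, $a,r\ge1$ and $m=h^2r$ we have
\[
\exc_m(K)\le(m+1)^{h^3}\left(\frac{eh^2m\delta}{a}\right)^a+\left(e^{12/h}\delta(a+h^3)\right)^r.
\]
\end{proposition}
\begin{proof}
The space $W$ is the intersection of subspaces of dimensions $|U^\circ|$ and $2^{m-1}$ in a space of dimension $2^m$. As in~\cite{Huang}, we get $\operatorname{tr}\Pi=\dim W\ge|U^\circ|-2^{m-1}$. Hence, $\max\{0,|U|-2^{m-1}\}$ is at most the number of crowded vertices plus $\operatorname{tr}\Pi$. Take expectations, divide by $2^m$, and apply Lemmas~\ref{lem:invariance}, \ref{lem:crowded}, and~\ref{lem:diagonal}.
\end{proof}

\section{Abelian groups and the hypercube}

It remains to choose the parameters. Note that neither they nor the resulting bound depend on the group or on the degree.

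\begin{theorem}\label{thm:abelian}
There is an absolute constant $c_0$ with the following property. Let $G$ be a $d$-regular Cayley graph of a finite abelian group $\Gamma$, let $t\ge2$, and let $K\subseteq\Gamma$ satisfy $\Delta(G[K])\le d/t$. Then
\[
\frac{|K|}{|\Gamma|}\le\frac12+\left(\frac{c_0(\log t)^6}{t}\right)^t.
\]
\end{theorem}
\begin{proof}
On any bounded range of $t$ the statement is trivial for large $c_0$, so we assume that $t$ is large. We use~\eqref{eq:average} and Proposition~\ref{prop:excess} with
\[
\delta=1/t,\qquad h=\lceil\log t\rceil,\qquad r=\lceil t\rceil h^2,\qquad a=\lfloor(1-14/h)t\rfloor-h^3.
\]
Thus, $m=\lceil t\rceil h^4$ and $a=(1-o(1))t$. Since $\delta(a+h^3)\le e^{-14/h}$, the second term of the proposition is at most $e^{-2r/h}\le t^{-2t}$.

For the first term, we have $eh^2m\delta/a\le3h^6/t$ and $(m+1)^{h^3}=e^{o(t)}$. Moreover, $a\le t$ and $(t-a)\log t\le14t+o(t)$. Hence, this term is at most
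\[
e^{o(t)}(3h^6)^t\,t^{-a}=e^{o(t)}\left(\frac{3h^6}{t}\right)^tt^{\,t-a}\le\left(\frac{3e^{15}h^6}{t}\right)^t.
\]
Adding the two estimates gives the result.
\end{proof}

Theorems~\ref{thm:construction} and~\ref{thm:abelian} together give our answer to Huang's question. They also show that, on this scale, nothing is lost by requiring the complement to induce small degree too.

\begin{corollary}\label{cor:g}
Let $k$ be an integer with $\sqrt n\le k\le n/2$ and let $t=n/k$. Then
\[
(8\lceil t\rceil)^{-\lceil t\rceil}\le\frac{\iota_k(Q_n)}{2^{n+1}}\le\frac{\alpha_k(Q_n)}{2^n}-\frac12\le\left(\frac{c_0(\log t)^6}{t}\right)^t.
\]
In particular, $g(n,k)=2^{n-1}+2^n(k/n)^{(1+o(1))n/k}$ whenever $\lceil\sqrt n\rceil<k=o(n)$.
\end{corollary}
\begin{proof}
The outer inequalities are the two theorems, and the middle one holds by definition. As $t\to\infty$, both ends are $t^{-(1+o(1))t}$. For the last statement use $g(n,k)=\alpha_{k-1}(Q_n)+1$. Here $k-1\ge\sqrt n$ and $k-1\sim k$, and adding $1$ at most doubles the excess over $2^{n-1}$.
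\end{proof}

\begin{corollary}\label{cor:Delta}
If $n\to\infty$ and $\eps\to0^+$, then
\[
\Delta_{\frac12+\eps}(Q_n)=(1+o(1))\max\left\{\sqrt n,\ n\,\frac{\log\log(1/\eps)}{\log(1/\eps)}\right\}.
\]
\end{corollary}
\begin{proof}
Put $u=\log(1/\eps)/\log\log(1/\eps)$, so that $u\log u\sim\log(1/\eps)$, and fix $\eta>0$. The lower bound $\sqrt n$ is Huang's theorem. Suppose that a set of density at least $\frac12+\eps$ induces maximum degree at most $n/t$ for $t=(1+\eta)u$. Then Theorem~\ref{thm:abelian} gives $\log(1/\eps)\ge(1-o(1))\,t\log t=(1+\eta-o(1))\log(1/\eps)$, which is eventually false.

For the upper bound take $k=\lceil\max\{\sqrt n,(1+\eta)n/u\}\rceil$, which is eventually at most $n$. Then $\ell=\lceil n/k\rceil\le u/(1+\eta)+1$, and so eventually $(8\ell)^{-\ell}\ge\eps$. Theorem~\ref{thm:construction} yields $\Delta_{\frac12+\eps}(Q_n)\le k$. Since $\eta$ was arbitrary, we are done.
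\end{proof}

\begin{remark}
Theorem~\ref{thm:abelian} fails for general groups. The tight Cayley graphs of~\cite[Theorem~4.1]{GK} have unbounded degree $d$ and contain induced matchings of density $\frac12+\frac1{4d-2}$. However, if a Cayley graph of any finite group contains $Q_\kappa$ as a subgraph, then the bound of the theorem holds for all sets inducing maximum degree at most $\kappa/t$. Indeed, it holds in each translate of the cube, and these translates cover all vertices equally often.
\end{remark}

\section{Boolean functions}

The \emph{sensitivity} of $f:\ZZ_2^n\to\{-1,1\}$ is the largest number of neighbors in $Q_n$ at which $f$ differs from its value at a vertex. Write $f=\sum_{S\subseteq[n]}\hat f(S)\chi_S$ with $\chi_S(x)=(-1)^{|S\cap x|}$, and let $W^{\ge j}(f)=\sum_{|S|\ge j}\hat f(S)^2$. This is the least mean square error in approximating $f$ by a polynomial of degree less than $j$.

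Applied to $Q_n$ itself, Proposition~\ref{prop:excess} is only useful for Fourier levels comparable to $n$. We therefore apply it to the graph of short walks in $Q_n$. That a function of small sensitivity is stable under such walks from every starting point was observed in~\cite{GNSTW}. The second statement below is essentially the example of~\cite{GSTW}.

\begin{theorem}\label{thm:tail}
There is an absolute constant $c>0$ such that $W^{\ge ts}(f)\le t^{-ct}$ for all $s,t\ge1$ and all Boolean functions $f$ of sensitivity at most $s$. Conversely, for all integers $1\le t\le s$ there is such a function with $W^{\ge ts}(f)\ge(8t)^{-2t}$.
\end{theorem}
\begin{proof}
The sum $\sum_S|S|\hat f(S)^2$ is the average sensitivity of $f$, so $W^{\ge ts}(f)\le1/t$. This settles $t\le1/c$, and we may assume that $t$ is large. Adding dummy variables, we may also assume that $n\ge ts$ and that $\hat f(S)=0$ for $|S|>n/2$.

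Let $w=\lceil n/(ts)\rceil\le2n/(ts)$, and let $C$ be the multiset of all $n^w$ ordered sums of $w$ unit vectors of $\ZZ_2^n$. Consider the Kronecker double cover $G=\Cay(\ZZ_2^n\times\ZZ_2,C\times\{1\})$ of $\Cay(\ZZ_2^n,C)$, and the set
\[
K=\{(x,y)\mid f(x)=(-1)^y\}.
\]
If $(x,y)\in K$, then its neighbor $(x+z,y+1)$ is in $K$ if and only if $f(x+z)\ne f(x)$. For random $z\in C$, each of the $w$ steps from $x$ to $x+z$ changes $f$ with probability at most $s/n$. Since $ws/n\le2/t$, Proposition~\ref{prop:excess} applies with $\delta=2/t$.

For the random cube with base point $(x,y)$ and directions $(z_1,1),\ldots,(z_m,1)$ we have $|U|/2^m-\frac12=(-1)^y\xi/2$, where
\[
\xi=2^{-m}\sum_{Y\subseteq[m]}(-1)^{|Y|}f\Bigl(x+\sum_{i\in Y}z_i\Bigr)=\sum_S\hat f(S)\chi_S(x)\prod_{i=1}^m\frac{1-\chi_S(z_i)}2.
\]
The bit $y$ is independent of $\xi$ and $|\xi|\le1$. Hence, by orthogonality of the $\chi_S$,
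\[
4\,\exc_m(K)=\EE|\xi|\ge\EE\,\xi^2=\sum_S\hat f(S)^2\left(\frac{1-(1-2|S|/n)^w}2\right)^m.
\]
If $ts\le|S|\le n/2$, then $(1-2|S|/n)^w\le e^{-2}<\frac13$. Therefore, $W^{\ge ts}(f)\le4\cdot3^m\exc_m(K)$.

Now take $h=2$, $a=\lfloor t/10^6\rfloor$, $r=\lfloor\frac a{10}\log t\rfloor$, and $m=4r$. Then $3^m=81^r\le t^{a/2}$ and $eh^2m\delta/a\le9(\log t)/t$. For large $t$ we also have $\delta(a+8)\le3\cdot10^{-6}$, so that $81e^6\delta(a+8)<1/e$. Proposition~\ref{prop:excess} gives
\[
W^{\ge ts}(f)\le4(4r+1)^8\left(\frac{9\log t}{\sqrt t}\right)^a+4e^{-r}=t^{-\Omega(t)}.
\]

For the converse, take the set $Z$ from the proof of Theorem~\ref{thm:construction} with $n=ts$ and $k=s$. Let $f$ be $1$ on $Z$ and $-1$ elsewhere. That proof shows that $f$ has sensitivity at most $s$, and~\eqref{eq:signedsum} gives $|\hat f([n])|\ge2(8t)^{-t}$.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $s$ be a positive integer and $0<\eps\le\frac1{100}$. The least $j$ such that every Boolean function of sensitivity at most $s$ is approximated with mean square error at most $\eps$ by a polynomial of degree at most $j$ is
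\[
\Theta\left(\min\left\{s^2,\ s\,\frac{\log(1/\eps)}{\log\log(1/\eps)}\right\}\right).
\]
\end{corollary}
\begin{proof}
A function of sensitivity at most $s$ has degree at most $s^2$ by~\cite{Huang}. The other upper bound is Theorem~\ref{thm:tail} with $t$ a large constant multiple of $\log(1/\eps)/\log\log(1/\eps)$. For the lower bound, let $t$ be the largest integer with $1\le t\le s$ and $(8t)^{-2t}>\eps$. The second part of the theorem gives $j\ge ts$, which has the stated order.
\end{proof}

\section{Conclusions}

We have determined the excess of $g(n,k)$ over $2^{n-1}$ for all sublinear $k$, up to a factor $1+o(1)$ in the exponent. In this sense, no abelian Cayley graph beats the construction from Hamming codes in the hypercube. The two ends of Corollary~\ref{cor:g} still differ by a factor $(\log t)^{O(t)}$. Part of this loss seems inherent to the proof, because our random cubes have dimension larger than $t$ by a power of $\log t$ and we discard all their crowded vertices.

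\begin{question}
Does Theorem~\ref{thm:abelian} hold without the factor $(\log t)^6$?
\end{question}

We also do not know the best constant $c$ in Theorem~\ref{thm:tail}. For large $t$, the example shows that it cannot exceed $2+o(1)$.

Finally, when $k/n$ tends to a positive constant $\delta$, the excess is of the same order as $2^n$. Our results show that its density is $\delta^{(1+o(1))/\delta}$ as $\delta\to0$, but they do not give its value for fixed $\delta$.

\begin{question}
For fixed $0<\delta<1$, does $g(n,\lfloor\delta n\rfloor)/2^n$ converge, and to what?
\end{question}

\end{document}
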